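# The Euler–Maxwell limit of the Vlasov–Maxwell–Landau system for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Liu, Xiao and Zhao proved that solutions of the Vlasov–Maxwell–Landau system with Knudsen number $\varepsilon$ exist and converge to a small irrotational Euler–Maxwell flow for $t\le\varepsilon^{-1/3}$. We construct solutions for all $t\ge0$, with amplitude independent of $\varepsilon$, and prove convergence in $L^\infty_x$ at rate $\varepsilon^{1/2}$ uniformly on $[0,\infty)$. In Sobolev norms the convergence holds for $t=o(1/\varepsilon)$, and this range is optimal.

## 1. Introduction

For $x,v\in\mathbb R^3$ we consider
$$
\begin{gathered}
\partial_tF+v\cdot\nabla F-(E+v\times B)\cdot\nabla_vF=\varepsilon^{-1}Q(F,F),\\
\partial_tE-\mathsf c^2\nabla\times B=\int vF\,dv,\quad \partial_tB+\nabla\times E=0,\quad \nabla\cdot E=1-\int F\,dv,\quad\nabla\cdot B=0.
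\end{gathered}\tag{1.1}
$$
Here $\mathsf c>0$ is fixed and $Q$ is the Landau–Coulomb operator,
$$Q(G,H)=\nabla_v\cdot[(\phi*G)\nabla_vH-(\phi*\nabla_vG)H],\qquad \phi(z)=|z|^{-1}(I-|z|^{-2}z\otimes z).$$
The equilibrium is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. After rescaling, the setting of [1] is the case $\mathsf c^2=3/2$.

### Previous results

The best result we know for (1.1) is [1, Theorem 1.1]. For data given by a Hilbert expansion to order at least five, it proves existence and convergence on $[0,\varepsilon^{-1/3}]$.

The results for related kinetic models also hold on finite $\varepsilon$-dependent intervals. Guo and Jang [2] reach $\varepsilon^{-m}$, $m<1/2$, for Vlasov–Poisson–Boltzmann. Ye, Zhou and Wu [3] reach $\varepsilon^{-1/2}$ for its ionic version; see also [4]. Duan, Yang and Yu [5] treat hard-sphere Vlasov–Maxwell–Boltzmann, and [6, 7] treat relativistic models. At the fluid level, Rousset and Sun [8] proved global stability for Navier–Stokes–Poisson uniformly in the viscosity.

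### Statement

Let $\rho=1+n$, $u$, $\Theta$ be the density, velocity and temperature of $F$, and let $M$ be the corresponding local Maxwellian. Put
$$F=\mu+\sqrt\mu f=M+\sqrt\mu\,g,\qquad s=\log(\Theta^{3/2}/\rho),$$
$$Y=(n,u,s),\qquad U=(Y,E,B),\qquad \omega=B-\nabla\times u .$$
The Euler–Maxwell system consists of Maxwell's equations with density $\rho$ and current $\rho u$, together with
$$\partial_tn+\nabla\cdot(\rho u)=0,\quad \partial_tu+u\cdot\nabla u+\tfrac52\nabla\Theta-\Theta\nabla s+E+u\times B=0,\quad \partial_ts+u\cdot\nabla s=0.\tag{1.2}$$

Let $N=20$ and $\beta>0$. We fix a global Euler–Maxwell solution $\bar U$ with $\bar s=0$, $\bar\omega=0$ and
$$\|\bar U(t)\|_{H^N}+(1+t)^{1+2\beta}\|\bar U(t)\|_{W^{10,\infty}}\le\delta,\tag{H1}$$
$$(1+t)^{3/4}\|\bar U(t)\|_{W^{10,4}}\le\delta.\tag{H2}$$
Section 9 explains how these bounds follow from the Ionescu–Pausader construction [9] used in [1]. Let $\bar M$ be the Maxwellian of $\bar U$.

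Let $\nu,\kappa>0$ be the viscosity and heat conductivity of $Q$, defined in Section 5. Set
$$\Lambda_1^2=1+\tfrac53|\xi|^2,\quad \Lambda_2^2=1+\mathsf c^2|\xi|^2,\quad d_1=\tfrac23\nu|\xi|^2+\frac{2\kappa|\xi|^4}{9\Lambda_1^2},\quad d_2=\frac{\nu|\xi|^2}{2\Lambda_2^2}.$$
On states with $s=0$ and $\omega=0$, let $D$ be the Fourier multiplier equal to $d_1$ on the longitudinal part and $d_2$ on the transverse part. Sobolev norms of functions of $(x,v)$ are always $H^k_xL^2_v$ norms.

**Theorem 1.** *Fix $q_0\in(0,1/16]$. There are $\delta_0,\varepsilon_0,c,C>0$, depending only on $\mathsf c,\beta,q_0$, with the following property. Let $\delta\le\delta_0$, $0<\varepsilon\le\varepsilon_0$ and $\varepsilon\le\eta\le1$. Suppose that $F_0\ge0$, that the constraints in (1.1) hold initially, and that*
$$\|e^{q_0\langle v\rangle^2}f_0\|_{H^N}+\|(E_0,B_0)\|_{H^N}\le\delta,\tag{1.3}$$
$$\|U_0-\bar U(0)\|_{H^7}\le\delta\eta^{1/2},\qquad \|s_0\|_{H^3}+\|\omega_0\|_{H^2}\le\delta\eta .\tag{1.4}$$

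- *Case I. In general, put $T_*=1/\eta$.*
- *Case II. If $\eta=\varepsilon$ and $\|\omega_0\|_{\dot H^{-1}}\le\delta\varepsilon$, put $T_*=\infty$.*

*Then (1.1) has a solution $F\ge0$ on $[0,T_*)$, unique in the weighted energy class of Section 8. For all $t<T_*$,*
$$\|U\|_{H^{N-1}}+\|e^{q_0\langle v\rangle^2/4}g\|_{H^{N-1}}\le C\delta,\tag{1.5}$$
$$\|U-e^{-\varepsilon tD}\bar U\|_{H^7}+\|U-\bar U\|_{W^{5,\infty}}\le C\delta\eta^{1/2},\tag{1.6}$$
$$\|U-\bar U\|_{H^3}\le C\|U_0-\bar U(0)\|_{H^3}+C\delta\varepsilon(1+t),\tag{1.7}$$
$$\|g\|_{H^4}\le e^{-ct/(\varepsilon|\log\varepsilon|)}\|g_0\|_{H^4}+C\delta\varepsilon|\log\varepsilon|.\tag{1.8}$$
*If $\eta\ge\varepsilon^{2/3}$, hypothesis (H2) is not needed.*

For example, the data $(\bar M,\bar E,\bar B)(0)$ fall under Case II after multiplying $\delta$ by a constant. For them,
$$\sup_{t\ge0}\Big(\|\mu^{-1/2}(F-\bar M)\|_{L^\infty_xL^2_v}+\|(E-\bar E,B-\bar B)\|_{L^\infty}\Big)\le C\delta\varepsilon^{1/2}.$$
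The theorem also allows $g_0$ of size $\delta$, so it covers kinetic initial layers.

The next statement includes smooth Hilbert-expansion data with correctors of any size.

**Corollary 2.** *Let $\bar U\not\equiv0$ satisfy (H1)–(H2). Consider data as above satisfying (1.3) and $\|U_0-\bar U(0)\|_{H^7}+\|g_0\|_{H^4}=O(\varepsilon)$. There is $c_0>0$ such that, for small $\varepsilon$, the solution exists on $[0,c_0/\varepsilon]$ and*
$$\|\mu^{-1/2}(F-\bar M)\|_{H^3}+\|(E-\bar E,B-\bar B)\|_{H^3}=O\big(\varepsilon(|\log\varepsilon|+t)\big).$$
*For each $t_0\in(0,c_0]$, the norm $\|(U-\bar U)(t_0/\varepsilon)\|_{L^2}$ has a positive limit as $\varepsilon\to0$. Hence $t=o(1/\varepsilon)$ is exactly the range of Sobolev convergence.*

Interpolation with (1.5) also gives convergence of $\bar M^{-1/2}(F-\bar M)$ in $H^2_xL^2_v$ on this range.

**Scope.** We use more $x$-derivatives of the data than the remainder in [1] has. We do not estimate higher-order Hilbert remainders, and we do not treat the Boltzmann operator.

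### Method

We compare $U$ with the damped flow $e^{-\varepsilon tD}\bar U$. Entropy and vorticity stay of size $\eta$. The rest of the error has size $\eta^{1/2}$ and disperses. In Case II this places $\|U\|_{W^{1,\infty}}$ in $L^1_t+\varepsilon^{1/2}L^2_t$, which is what a dissipation of strength $\varepsilon$ can absorb.

Separating a damped irrotational flow from an $O(\varepsilon)$ remainder is an idea of [8]. The lifespan $1/\eta$ parallels the fluid result [10]. We also use the macro–micro decomposition of [11], the $\varepsilon^2$ factor at top order from [5], weights and cross functionals as in [13, 14, 15], averaged dissipation as in [16], and normal forms [17].

## 2. Preliminaries

We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the product and norm of $L^2_v$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for those of $L^2_x$ or $L^2_{x,v}$. The symbols $\nabla,\partial^\alpha$ refer to $x$. We use the standard Gagliardo–Nirenberg and Moser inequalities.

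Let $\|h\|_{H^l_{ul}}$ be the supremum of the $H^l$ norms of $h$ on unit balls. For $l\ge2$, Sobolev's and Hölder's inequalities give
$$\|h\|_{W^{l-2,\infty}}\lesssim\|h\|_{H^l_{ul}}\lesssim\min\{\|h\|_{W^{l,\infty}},\|\nabla h\|_{H^{l-1}}\}\quad(h\in H^l),\tag{2.1}$$
$$\big\||\partial^{\alpha_1}h_1|\,|\partial^{\alpha_2}h_2|\big\|\lesssim\|h_1\|_{H^l_{ul}}\|h_2\|_{H^j}\quad(|\alpha_1|+|\alpha_2|\le j\le l).\tag{2.2}$$
These also hold for Hilbert-space-valued functions.

### Velocity estimates

Let $\Gamma(h_1,h_2)=\mu^{-1/2}Q(\sqrt\mu h_1,\sqrt\mu h_2)$ and $Lh=-\Gamma(\sqrt\mu,h)-\Gamma(h,\sqrt\mu)$. With $\sigma=\phi*\mu$, put
$$|h|_{\sigma,w}^2=\int w^2\big(\sigma\nabla_vh\cdot\nabla_vh+\langle v\rangle^{-1}h^2\big)dv.$$
We omit $w$ when $w=1$, and $|\cdot|_{\sigma'}$ is the norm dual to $|\cdot|_\sigma$. The norms $\|\cdot\|_{\sigma,w}$ and $\|\cdot\|_{H^j_\sigma}$ include integration in $x$.

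We use two facts from Guo [12]. The matrix $\sigma(v)$ has eigenvalue $\approx\langle v\rangle^{-3}$ along $v$ and $\approx\langle v\rangle^{-1}$ on $v^\perp$. The operator $L$ is symmetric, has kernel $\mathrm{span}\{1,v,|v|^2\}\sqrt\mu$, and satisfies
$$(Lh,h)\ge c|h|_\sigma^2\qquad(h\perp\ker L).\tag{2.3}$$

**Lemma 3.** *For $w=\langle v\rangle^le^{q\langle v\rangle^2}$ with $0\le l\le3N$ and $0\le q\le1/16$,*
$$|(\Gamma(h_1,h_2),w^2h_3)|\lesssim|\mu^{1/4}h_1|_2\,|h_2|_{\sigma,w}|h_3|_{\sigma,w},\tag{2.4}$$
$$(Lh,w^2h)\ge c|h|^2_{\sigma,w}-C|\mu^{1/4}h|_2^2.\tag{2.5}$$

*Proof.* We have $\nabla_vw^2=\lambda vw^2$ with $\lambda=4q+2l\langle v\rangle^{-2}$. With $G=\sqrt\mu h_1$, the pairing in (2.4) equals
$$-\int w^2\big[(\phi*G)(\nabla_v-\tfrac v2)h_2-(\phi*\nabla_vG)h_2\big]\cdot\big(\nabla_v+(\tfrac12+\lambda)v\big)h_3\,dv.$$
Note that $0\le\phi(z)\le|z|^{-1}\in L^2_{loc}$ and $\phi(v-v_*)v\cdot v=\phi(v-v_*)v_*\cdot v_*$. Cauchy–Schwarz therefore gives $\phi*|G|\lesssim|\mu^{1/4}h_1|_2\,\sigma$ as matrices. This bounds the first term.

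For the second, $|\phi*\nabla_vG|\le2|z|^{-2}*|G|$. The part $|z|\ge1$ is $\lesssim\langle v\rangle^{-2}|\mu^{1/4}h_1|_2$, which suffices. By Young's inequality, the part $|z|\le1$ is $\mu^{1/8}$ times a function with $L^3_v$ norm $\lesssim|\mu^{1/4}h_1|_2$. Hölder's inequality and $|\mu^{1/16}wh_2|_{L^6}\lesssim|h_2|_{\sigma,w}$ finish the proof of (2.4).

For $G=\mu$ we have $\phi*\nabla_v\mu=-\sigma v$ and $\nabla_v\cdot(\sigma v)=8\pi\mu$. Integrating the cross term by parts gives
$$-(\Gamma(\sqrt\mu,h),w^2h)=\int w^2\Big[\sigma\nabla_vh\cdot\nabla_vh+\big((\tfrac14-\tfrac{\lambda^2}2)\sigma v\cdot v+O(\langle v\rangle^{-5})\big)h^2\Big]dv.$$
The coefficient of $h^2$ is $\gtrsim\langle v\rangle^{-1}$ for large $v$. Applying (2.4) to $\Gamma(h,\sqrt\mu)$ gives (2.5). ∎

Let $\mathcal Zh=-(E+v\times B)\cdot\nabla_vh+\frac12(E\cdot v)h$. Then
$$|(\mathcal Zh_1,h_2)|\lesssim|(E,B)|\,|\langle v\rangle^3h_1|_2|h_2|_\sigma,\tag{2.6}$$
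$$|(\mathcal Zh_1,w^2h_2)|\lesssim|(E,B)|\,|h_1|_{\sigma,\langle v\rangle^3w}|h_2|_{\sigma,w},\tag{2.7}$$
$$|(\mathcal Zh,w^2h)|\lesssim|E|\,|\langle v\rangle^{1/2}wh|_2^2.\tag{2.8}$$
The second bound is Cauchy–Schwarz. The other two follow after an integration by parts.

### The equations

Put $\theta=\frac23(n+s)$. We give states the Euclidean norm
$$|U|^2=n^2+|u|^2+\tfrac32\theta^2+|E|^2+\mathsf c^2|B|^2.$$
Let $\mathsf A=(v\otimes v-\frac13|v|^2I)\sqrt\mu$, $\mathsf B=\frac12(|v|^2-5)v\sqrt\mu$, $\Pi=(g,\mathsf A)$ and $\mathsf q=(g,\mathsf B)$. The conservation laws for (1.1) give
$$\partial_tU+\mathcal AU+\mathcal N(U)=\mathcal F.\tag{2.9}$$
The left side is the Euler–Maxwell operator, with
$$\mathcal AU=\big(\nabla\cdot u,\ \nabla(n+\theta)+E,\ 0,\ -\mathsf c^2\nabla\times B-u,\ \nabla\times E\big),$$
$$\mathcal N(U)=\sum_jA_j(Y)\partial_jU+(0,u\times B,0,-nu,0).$$
The operator $\mathcal A$ is skew-adjoint. The smooth matrices $A_j$ act only on the $Y$ components, and $A_j(0)=0$. The right side is
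$$\mathcal F=-\Big(0,\frac{\nabla\cdot\Pi}\rho,\frac{\nabla\cdot\mathsf q-u\cdot(\nabla\cdot\Pi)}{\rho\Theta},0,0\Big)=\mathcal F_1+\mathcal F_2,$$
where $\mathcal F_1=-(0,\nabla\cdot\Pi,\nabla\cdot\mathsf q,0,0)$ and $\mathcal F_2=O(Y)\mathcal F_1$. Here $O(Y)$ denotes a smooth function of $Y$ that vanishes at $0$.

The system has the usual symmetrizer $S(Y)$, with quadratic form
$$\frac\Theta\rho\dot n^2+\rho|\dot u|^2+\frac{3\rho}{2\Theta}\dot\Theta^2+|\dot E|^2+\mathsf c^2|\dot B|^2,\qquad \dot\Theta=\tfrac23\Theta(\dot n/\rho+\dot s).$$
It depends only on $(n,s)$, and $S(0)=I$.

Write $f=m(Y)+g$ with $m=(M-\mu)/\sqrt\mu$. For small $Y$, the map $m$ is smooth into $\mathcal G=\{h:e^{|v|^2/8}(h,\nabla_vh)\in L^2_v\}$. Its differential $m'(0)$ is an isometry onto $\ker L$, and $g\perp\ker L$. The kinetic equation reads
$$\partial_tf+v\cdot\nabla f+E\cdot v\sqrt\mu+\mathcal Zf+\varepsilon^{-1}Lf=\varepsilon^{-1}\Gamma(f,f).\tag{2.10}$$
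Compute $\partial_tM$ from (2.9). The Lorentz terms acting on $M$ then cancel, and since $Q(M,M)=0$ we get
$$\partial_tg+v\cdot\nabla g+\varepsilon^{-1}Lg=-\mathsf A:\nabla u-\mathsf B\cdot\nabla\theta-m'(0)\mathcal F_1+\mathcal W,\tag{2.11}$$
$$\mathcal W=\varepsilon^{-1}[\Gamma(f,g)+\Gamma(g,m)]-\mathcal Zg+O(Y)\nabla Y+O(Y)\mathcal F_1.$$
The last two coefficients take values in $\mathcal G$. By (2.2), (2.4) and (2.6), for $l\ge\max(j,2)$,
$$\|\mathcal W\|_{H^j_{\sigma'}}\lesssim\|(U,\mu^{1/4}g)\|_{H^l_{ul}}\Big(\varepsilon^{-1}\|g\|_{H^j_\sigma}+\|(\nabla Y,\mathcal F_1,\langle v\rangle^3g)\|_{H^j}\Big).\tag{2.12}$$

## 3. The bootstrap and the kinetic energy

Let $\tau=1+\varepsilon t$. With a large constant $C_*$, put
$$q(t)=\frac{q_0}2-C_*\varepsilon^{1/2}\int_0^t\|E\|_\infty^{3/2}dt',\qquad w_j=\langle v\rangle^{3(N-j)}e^{q(t)\langle v\rangle^2}.$$
For $i\in\{0,1\}$ and $k=N-i$, define
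$$\mathcal E_i=\sum_{j=i}^{k-1}\|\nabla^j(U,g)\|^2+\varepsilon^2\|\nabla^k(U,g)\|^2,$$
$$\mathcal D_i=\frac1\varepsilon\sum_{j=i}^{k-1}\|\nabla^jg\|_\sigma^2+\varepsilon\Big(\|\nabla^kg\|^2_\sigma+\sum_{j=i+1}^k\|\nabla^jY\|^2+\sum_{j=i+1}^{k-1}\|\nabla^jE\|^2+\sum_{j=i+2}^{k-1}\|\nabla^jB\|^2\Big).$$
The weighted functionals are
$$\mathcal E_w=\sum_{j<N}\|w_j\nabla^jg\|^2,\qquad\mathcal D_w=\frac1\varepsilon\sum_{j<N}\|\nabla^jg\|^2_{\sigma,w_j},\qquad\mathcal D=\mathcal D_0+\mathcal D_w,$$
$$\mathcal E_{\rm top}=\varepsilon^2\|w_N\nabla^Nf\|^2,\qquad\mathcal D_{\rm top}=\varepsilon\|\nabla^Nf\|^2_{\sigma,w_N}.$$

Consider a solution on $[0,T]$ with $T<T_*$. All time norms are taken over $[0,T]$. Put $a=\|U\|_{H^3_{ul}}$ and $a^+=\|U\|_{H^4_{ul}}$. For a function $y(t)\ge0$ let
$$[y]_\lambda=\inf\big\{A>0:\ \|(y-A(1+t)^{-1-\beta})_+\|_{L^2}\le A\lambda\big\}.$$
This quantity is monotone and subadditive in $y$.

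Let $\delta_1=C_1\delta$. We choose $C_1$ large, then $\varepsilon_0\le1/C_1$, and $\delta_0$ so that $\delta_1$ is small. The bootstrap assumptions are
$$\mathcal E_0\le\delta_1^2,\qquad\tau^{1/2}\|E\|_\infty\le\delta_1,\qquad q\ge q_0/4,\tag{B1}$$
$$[a]_{\eta^{1/2}}+[a^+]_{\eta\varepsilon^{-1/2}}\le\delta_1,\tag{B2}$$
$$\varepsilon^{-3/4}\|\omega\|_{L^4L^2}+\varepsilon^{-1/2}\|\nabla\omega\|_{L^2L^2}\le\delta_1\quad\text{(Case II only)}.\tag{B3}$$
Implicit constants are independent of $C_1,\delta,\varepsilon,\eta,T$.

The letter $\Phi$ denotes any nonnegative function with $\|\Phi\|_{L^1}\lesssim1$. We call $\mathfrak a\ge0$ *admissible* if $\mathfrak a\le\mathfrak a_1+\mathfrak a_2$ with
$$\|\mathfrak a_1\|_{L^1\cap L^2}+\eta^{-1/2}\|\mathfrak a_2\|_{L^2}\lesssim\delta_1.$$
Thus $a$ is admissible. In Case I, admissible functions have $L^1$ norm $\lesssim\delta_1$. In Case II we have $\varepsilon^{-1}\mathfrak a_2^2\in L^1$. So if $z_1\lesssim z$, and in Case II also $z_1\lesssim\zeta$, then for any fixed $c'>0$,
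$$\mathfrak a\,z\,z_1\le c'\varepsilon\zeta^2+\Phi z^2.\tag{3.1}$$

**Proposition 4.** *Under (B1)–(B3),*
$$\mathcal E_0+\mathcal E_w+\tau^{-2}\mathcal E_{\rm top}+\int_0^T\mathcal D\,dt\lesssim\delta^2,\tag{3.2}$$
$$\tau^{1/2}\|E\|_\infty\lesssim\delta,\qquad\varepsilon^{1/2}\int_0^T\|E\|_\infty^{3/2}dt\lesssim\delta_1^{3/2}.\tag{3.3}$$

*Proof.* In Steps 1–4 we take $i=0$, or $i=1$ in Case II. Call a term *negligible* if it is $\lesssim(\mathcal E_i\mathcal D\mathcal D_i)^{1/2}$. By (2.1), $\|(U,g)\|_{H^{k-1}_{ul}}\lesssim\mathcal E_i^{1/2}$. Hence (2.12) and Moser's inequalities give
$$\|\mathcal W\|_{H^{k-1}_{\sigma'}}+\sum_{j=i}^{k-1}\|\nabla^j(\mathcal N(U),\mathcal F_2)\|\lesssim(\mathcal E_i\mathcal D/\varepsilon)^{1/2}.\tag{3.4}$$

**Step 1: the fluid part, $i\le j=|\alpha|<k$.** The symmetric hyperbolic energy identity is
$$\frac12\frac d{dt}\langle S\partial^\alpha U,\partial^\alpha U\rangle=\langle S\partial^\alpha\mathcal F,\partial^\alpha U\rangle+O\Big(\int|\mathcal F||\partial^\alpha Y|^2\Big)+H_\alpha,$$
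where
$$
\begin{aligned}
H_\alpha={}&O\Big(\int|\nabla Y||\partial^\alpha Y|^2\Big)-\sum_l\langle S[\partial^\alpha,A_l(Y)]\partial_lU,\partial^\alpha U\rangle\\
&+\langle[\partial^\alpha,n]u,\partial^\alpha E\rangle-\langle\rho\,\partial^\alpha(u\times B),\partial^\alpha u\rangle.
\end{aligned}
$$
We have $\|\mathcal F_1\|_{H^{k-2}}\lesssim(\varepsilon\mathcal D)^{1/2}$ and $\|\partial^\alpha Y\|_{L^6}\lesssim\|\nabla\partial^\alpha Y\|\lesssim(\mathcal D_i/\varepsilon)^{1/2}$. So $\int|\mathcal F||\partial^\alpha Y|^2$ is negligible by Hölder's inequality. The same bounds, after one integration by parts if $\alpha\ne0$, give
$$\langle S\partial^\alpha\mathcal F,\partial^\alpha U\rangle=\langle\partial^\alpha\Pi,\nabla\partial^\alpha u\rangle+\langle\partial^\alpha\mathsf q,\nabla\partial^\alpha\theta\rangle+\text{negligible}.\tag{3.5}$$

For $j=0$ we have $|H_\alpha|\lesssim a\|Y\|\|\nabla Y\|$. For $j\ge i+1$, Moser's inequalities give $|H_\alpha|\lesssim a\|\nabla^jU\|\|\nabla^jY\|$.

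It remains to treat $j=i=1$. We use $\int|\nabla Y|^3\lesssim\|Y\|_\infty\|\nabla Y\|\|\nabla^2Y\|$, $n=-\nabla\cdot E$ and $B=\omega+\nabla\times u$. In $\int\rho(u\times\partial\omega)\cdot\partial u$ we move the derivative off $\omega$, noting that $(\partial u\times\omega)\cdot\partial u=0$. This yields
$$|H_\alpha|\lesssim\big(a\|\nabla U\|+\|\omega\|\|u\|_\infty\big)\|\nabla^2(Y,E)\|.$$
Since $\|u\|_\infty^2\lesssim\|\nabla u\|\|\nabla^2u\|$, the term containing $\omega$ is at most $c'\mathcal D_1+C\varepsilon^{-3}\|\omega\|^4\mathcal E_1$. By (3.1) and (B3), in all cases $|H_\alpha|\le c'\mathcal D_i+\Phi\mathcal E_i$ for any fixed $c'>0$.

**Step 2: the microscopic part, $i\le|\alpha|<k$.** Apply $\partial^\alpha$ to (2.11) and pair with $\partial^\alpha g$. The term $m'(0)\mathcal F_1$ lies in $\ker L$ and drops out. The other linear sources cancel the main terms of (3.5). The term $\mathcal W$ is negligible by (3.4). By (2.3) we gain $c\varepsilon^{-1}\|\partial^\alpha g\|_\sigma^2$.

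**Step 3: top order, $|\alpha|=k$.** By (2.10) and Maxwell's equations,
$$\frac{\varepsilon^2}2\frac d{dt}\|\partial^\alpha(f,E,\mathsf cB)\|^2+\varepsilon\langle L\partial^\alpha f,\partial^\alpha f\rangle=\langle\partial^\alpha(\varepsilon\Gamma(f,f)-\varepsilon^2\mathcal Zf),\partial^\alpha f\rangle.$$
The function $\partial^\alpha f-m'(0)\partial^\alpha Y-\partial^\alpha g$ has $L^2_x\mathcal G$ norm $\lesssim\|Y\|_\infty\|\nabla^kY\|$. So, summed over $\alpha$, the energy is equivalent to $\varepsilon^2\|\nabla^k(U,g)\|^2$. The $L$ term controls $c\varepsilon\|\partial^\alpha g\|_\sigma^2$ up to a negligible term.

For $\Gamma$, apply (2.2) to $f$ and $\nabla f$ whenever the second argument is differentiated. Together with the remaining Leibniz term, this gives
$$\|\partial^\alpha\Gamma(f,f)\|_{\sigma'}\lesssim\mathcal E_i^{1/2}\|\nabla f\|_{H^{k-1}_\sigma}+\|\mu^{1/4}\partial^\alpha f\|\big(\|Y\|_\infty+\|g\|_{H^2_\sigma}\big)\lesssim(\mathcal E_i\mathcal D/\varepsilon)^{1/2}.$$
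For the last product we used $\|\partial^\alpha f\|\lesssim\varepsilon^{-1}\mathcal E_i^{1/2}$ and $\|g\|_{H^2_\sigma}\lesssim(\varepsilon\mathcal D)^{1/2}$. As $\|\partial^\alpha f\|_\sigma\lesssim(\mathcal D_i/\varepsilon)^{1/2}$, the $\Gamma$ term is negligible.

By (2.6) and (2.2), the commutator $[\partial^\alpha,\mathcal Z]f$ contributes at most
$$C\varepsilon^2\|\nabla(E,B)\|_{H^{k-1}}\|\langle v\rangle^3f\|_{H^{k-1}_{ul}}\|\partial^\alpha f\|_\sigma,$$
which is negligible. If $i=1$, the term $\mathcal Z\partial^\alpha f$ is also negligible by (2.6), because $\mathcal D$ has weights at order $N-1$. If $i=0$, we use (2.8), (B1) and $\langle v\rangle^2\le\tau^{1/2}+C\tau^{-2}w_N^2$. They bound this term by $C\delta_1(\mathcal D_0+\tau^{-2}\mathcal D_{\rm top})$.

**Step 4: dissipation of $U$.** Let a subscript $\alpha$ denote $\partial^\alpha$, and let $\sum^{j}$ denote the sum over $i\le|\alpha|\le j$. Define
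$$
\begin{aligned}
I_1&=\textstyle\sum^{k-1}\big(\langle\Pi_\alpha,\nabla u_\alpha\rangle+\langle\mathsf q_\alpha,\nabla\theta_\alpha\rangle\big),&X_1&=\textstyle\sum^{k-1}\|\nabla(u,\theta)_\alpha\|^2,\\
I_2&=\textstyle\sum^{k-1}\langle u_\alpha,\nabla n_\alpha\rangle,&X_2&=\textstyle\sum^{k-1}\|\nabla n_\alpha\|^2,\\
I_3&=\textstyle\sum^{k-2}\langle\nabla u_\alpha,\nabla E_\alpha\rangle,&X_3&=\textstyle\sum^{k-2}\|\nabla E_\alpha\|^2,\\
I_4&=-\textstyle\sum^{k-3}\langle\nabla E_\alpha,\nabla(\nabla\times B_\alpha)\rangle,&X_4&=\textstyle\sum^{k-3}\|\nabla^2B_\alpha\|^2.
\end{aligned}
$$
Let $\varepsilon X_0$ be the part of $\mathcal D_i$ involving $g$, and let $X=X_0+\dots+X_4$. Then $\varepsilon X\approx\mathcal D_i$ and $\varepsilon|I_l|\lesssim\mathcal E_i$.

Put $\Sigma(u)=\nabla u+\nabla u^T-\frac23(\nabla\cdot u)I$. Testing (2.11) with $\mathsf A$ and $\mathsf B$ gives, for $i\le|\alpha|<k$,
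$$\|\partial_t\Pi_\alpha+\Sigma(u_\alpha)\|+\|\partial_t\mathsf q_\alpha+\tfrac52\nabla\theta_\alpha\|\lesssim X_0^{1/2}+\|\mathcal W_\alpha\|_{\sigma'}.$$
Differentiating $I_l$ with the help of this, (2.9) and (3.4), we obtain
$$\dot I_l+cX_l\lesssim\Big(X\sum_{l'<l}X_{l'}\Big)^{1/2}+(X\mathcal E_i\mathcal D/\varepsilon)^{1/2}.$$
The following manipulations are used.

- In $\langle\Pi_\alpha,\nabla\partial_tu_\alpha\rangle$ and $\langle\mathsf q_\alpha,\nabla\partial_t\theta_\alpha\rangle$, move the gradient to the first factor. The exception is the term $\langle\Pi_\alpha,\nabla E_\alpha\rangle$ with $|\alpha|\le k-2$, which is left as it is.
- In $\dot I_2$, Gauss's law gives $-\langle E_\alpha,\nabla n_\alpha\rangle=-\|n_\alpha\|^2\le0$.
- In $\dot I_3$, move the curl from $B$ to $u$ when $|\alpha|=k-2$.
- In $\dot I_4$, Faraday's law contributes $\|\nabla(\nabla\times E_\alpha)\|^2\lesssim X_3$.

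Take $\lambda_4=1$ and $\lambda_{l-1}=A\lambda_l^2$ with $A$ large. By Young's inequality,
$$\varepsilon\sum_{l=1}^4\lambda_l\dot I_l+c\mathcal D_i\lesssim\varepsilon X_0+\text{negligible}.$$
Add a small multiple of this to Steps 1–3. We obtain $\tilde{\mathcal E}_i\approx\mathcal E_i$ with
$$\frac d{dt}\tilde{\mathcal E}_0+c\mathcal D_0\le\Phi\mathcal E_0+C\delta_1(\mathcal D+\tau^{-2}\mathcal D_{\rm top}),\tag{3.6}$$
$$\frac d{dt}\tilde{\mathcal E}_1+c\mathcal D_1\le(\Phi+C\mathcal D)\mathcal E_1\qquad\text{(Case II)}.\tag{3.7}$$

**Step 5: weights.** For $j=|\alpha|<N$, apply $\partial^\alpha$ to (2.11), pair with $w_j^2\partial^\alpha g$ and use (2.5). Young's inequality gives
$$C\|E\|_\infty\langle v\rangle\le c'\varepsilon^{-1}\langle v\rangle^{-1}+C'\varepsilon^{1/2}\|E\|_\infty^{3/2}\langle v\rangle^2.$$
So the term (2.8) is absorbed by the dissipation and by $\partial_tw_j$, once $C_*\ge C'$.

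By (2.2), (2.4), (2.7) and $w_{j-1}=\langle v\rangle^3w_j$, the $\Gamma$ terms and the commutators with $\mathcal Z$ are $\lesssim\delta_1\mathcal D_w$. All other sources have $L^2_x\mathcal G$ norm $\lesssim(\mathcal D_0/\varepsilon)^{1/2}$. Hence
$$\dot{\mathcal E}_w+c\mathcal D_w\lesssim\mathcal D_0.$$

At order $N$ we treat (2.10) in the same way. The nonlinear terms are bounded as in Step 3, now by $C\delta_1(\mathcal D+\mathcal D_{\rm top})$. The term $E\cdot v\sqrt\mu$ no longer cancels, and contributes at most $C(\varepsilon\mathcal E_0\mathcal D_{\rm top})^{1/2}$. Hence
$$\dot{\mathcal E}_{\rm top}+c\mathcal D_{\rm top}\lesssim\mathcal D+\varepsilon\mathcal E_0.$$

Put $\mathcal E=\tilde{\mathcal E}_0+c_1\mathcal E_w+c_2\tau^{-2}\mathcal E_{\rm top}$ with $\delta_1\ll c_2\ll c_1\ll1$. By (3.6),
$$\dot{\mathcal E}+c\mathcal D\lesssim(\Phi+\varepsilon\tau^{-2})\mathcal E.$$
Since $\mathcal E(0)\lesssim\delta^2$, Gronwall's inequality proves (3.2).

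**Step 6: decay of $E$.** In Case I, (3.3) follows from $\tau\le2$ and $\|a\|_{L^1}\lesssim\delta_1$.

In Case II, (3.2) and (B3) give
$$\varepsilon\int_0^T\big(\mathcal E_1+\|\nabla U\|^2_{H^{N-2}}\big)dt\lesssim\int_0^T(\mathcal D+\varepsilon\|\nabla\omega\|^2)dt\lesssim\delta^2+\varepsilon^2\delta_1^2\lesssim\delta^2.\tag{3.8}$$
Multiplying (3.7) by $\tau$ therefore gives $\tau\mathcal E_1+\int\tau\mathcal D_1\lesssim\delta^2$. Since $\|E\|_\infty^2\lesssim\|\nabla E\|\|\nabla^2E\|$, we get
$$\tau\|E\|_\infty^2\lesssim\delta^2,\qquad\int_0^T\tau^{1/2}\|E\|^2_\infty dt\lesssim\delta^2/\varepsilon.$$
Split the integral in (3.3) at $t=\varepsilon^{-5}$. By (B2) and Hölder's inequality,
$$\int_{t\le\varepsilon^{-5}}\|E\|_\infty^{3/2}dt\lesssim\delta_1^{3/2}(1+\varepsilon^{-5/4}\varepsilon^{3/4})\lesssim\delta_1^{3/2}\varepsilon^{-1/2},$$
$$\int_{t\ge\varepsilon^{-5}}\|E\|_\infty^{3/2}dt\lesssim(\delta^2/\varepsilon)^{3/4}\Big(\int_{\varepsilon^{-5}}^\infty\tau^{-3/2}dt\Big)^{1/4}\lesssim\delta^{3/2}\varepsilon^{-1/2}.$$
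This proves (3.3). ∎

Put
$$b=\|\nabla U\|_{H^{N-2}}+\|\langle v\rangle^3g\|_{H^{N-1}},\qquad\gamma=\varepsilon b+\|\langle v\rangle^3g\|_{H^{N-1}}+\|g\|_{H^{N-1}_\sigma}.$$
By (3.2) and (3.8),
$$\|b\|_{L^\infty}+\eta^{1/2}\|b\|_{L^2}+\varepsilon^{-1/2}\|\gamma\|_{L^2}\lesssim\delta.\tag{3.9}$$
In particular $\gamma$ is admissible, and $\|\mathfrak ab\|_{L^1}\lesssim\delta$ for every admissible $\mathfrak a$.

## 4. Relaxation of the microscopic part

**Lemma 5.** *Estimate (1.8) holds on $[0,T]$. If $0<\varphi\le1$ is smooth and nonincreasing on $[0,T']\subset[0,T]$ and $\int_0^{T'}\varphi\lesssim1$, then*
$$\int_0^{T'}\varphi\,\|g\|_{H^4_\sigma}dt\lesssim\delta\varepsilon.\tag{4.1}$$

*Proof.* Let $y=\|g\|^2_{H^4}$ and $y_\sigma=\|g\|^2_{H^4_\sigma}$. By (2.11), (2.12) and (3.9),
$$\dot y+c\varepsilon^{-1}y_\sigma\le C\varepsilon\delta^2.$$
By (3.2), for all $\lambda>0$,
$$y\le\lambda y_\sigma+C\delta^2e^{-q_0\lambda^2/2}\le\lambda y_\sigma+C\delta^2\lambda^{-3}.$$
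The first of these inequalities, with $\lambda=|\log\varepsilon|$, gives (1.8).

Next let $\chi=1+t/\varepsilon$ and $\psi=\min(\chi^2,\varphi/\varepsilon)$. Then $\psi(0)\le1$ and $\dot\psi\le2\psi/(\varepsilon\chi)$. Taking $\lambda=c\chi/4$ gives
$$\frac d{dt}(\psi y)+\frac c{2\varepsilon}\psi y_\sigma\lesssim\delta^2(\varphi+\varepsilon^{-1}\chi^{-2}).$$
Hence $\int\psi y_\sigma\lesssim\varepsilon\delta^2$. Also $\int\varphi^2/\psi\le\int(\chi^{-2}+\varepsilon\varphi)\lesssim\varepsilon$. Cauchy–Schwarz gives (4.1). ∎

## 5. An averaged fluid equation

By (2.3), (2.4) and Lax–Milgram, $L^{-1}\mathsf A$ and $L^{-1}\mathsf B$ exist, are orthogonal to $\ker L$, and have finite $\sigma$-norm. Put $\nu=(\mathsf A_{12},L^{-1}\mathsf A_{12})>0$ and $\kappa=(\mathsf B_1,L^{-1}\mathsf B_1)>0$. Test (2.11) with $\varepsilon L^{-1}\mathsf A$ and $\varepsilon L^{-1}\mathsf B$. Since $L$ commutes with orthogonal transformations of $v$, we obtain
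$$\mathcal F_1=-\varepsilon\mathcal VU+\varepsilon\partial_tJ+\varepsilon J'+r_0,\qquad\mathcal VU=-(0,\nu\nabla\cdot\Sigma(u),\kappa\Delta\theta,0,0).\tag{5.1}$$
The terms $J,J',r_0$ have only $u$ and $s$ components. The terms $J$ and $J'$ are, respectively, first and second $x$-derivatives of velocity moments of $g$, and these moments are bounded by $C|\langle v\rangle^3g|_2$. Moreover $\|r_0\|_{H^j}\lesssim\varepsilon\|\mathcal W\|_{H^{j+1}_{\sigma'}}$. The operator $\mathcal V$ is symmetric and nonnegative.

### Linear algebra

All terms of (2.9) and (5.1) satisfy the constraints $n+\nabla\cdot E=0$ and $\nabla\cdot B=0$. At a frequency $\xi\ne0$, the constrained states split into three orthogonal three-dimensional blocks, each invariant under $\mathcal A$ and $\mathcal V$.

- The longitudinal block has $u,E\parallel\xi$ and $B=0$. There $\mathcal A$ has eigenvalues $0,\pm i\Lambda_1$.
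- For each of two orthogonal directions $e\perp\xi$, a transverse block has $n=s=0$, $u,E\parallel e$ and $B\parallel\xi\times e$. There the eigenvalues are $0,\pm i\Lambda_2$.

In each block let $\lambda_j,\pi_j$ be the eigenvalues and orthogonal eigenprojections of $\mathcal A$. Define
$$D=\sum_j\pi_j\mathcal V\pi_j,\qquad K=\sum_{j\ne l}\frac{\pi_j\mathcal V\pi_l}{\lambda_j-\lambda_l}.$$
These operators preserve real functions. Since the eigenvalue gaps are at least $1$,
$$[\mathcal A,D]=0,\qquad[\mathcal A,K]=\mathcal V-D,\qquad|K|+|D|\lesssim|\xi|^2.$$
On an eigenvector $X$ of $\mathcal A$, the operator $D$ acts as the scalar $\langle\mathcal VX,X\rangle/|X|^2$. The values are:

| mode | relations | value of $D$ |
|---|---|---|
| $\lambda=\pm i\Lambda_1$ | $s=0,\ u=-\lambda E$ | $d_1$ |
| $\lambda=\pm i\Lambda_2$ | $B=i\xi\times u,\ E=\lambda u$ | $d_2$ |
| $0$, longitudinal | $u=0,\ E=-i\xi(n+\theta)$ | $d_3=2\kappa\lvert\xi\rvert^2\langle\xi\rangle^2/(3\Lambda_1^2)$ |
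| $0$, transverse | $E=0,\ u=-\mathsf c^2i\xi\times B$ | $d_4=\nu\mathsf c^2\lvert\xi\rvert^4/\Lambda_2^2$ |

Regard $s(X)$ and $\omega(X)$ as linear functions of a state $X$. Put $p(X)=|\nabla|^{-2}\nabla\times\omega(X)$, so that $\nabla\times p=\omega$ and $\nabla\cdot p=0$. Let $\pi_{\rm s}$ be the projection onto $\ker\mathcal A$, and let $\pi_{\rm f}=1-\pi_{\rm s}$. The range of $\pi_{\rm f}$ is $\{s=0,\ \omega=0\}$, so $D$ extends the operator of Section 1. The table gives
$$s(DX)=d_3s(X),\qquad\omega(DX)=d_4\omega(X),\qquad|\pi_{\rm s}X|\approx|s(X)|+\langle\xi\rangle^{-1}|\omega(X)|,\tag{5.2}$$
$$\|\nabla X\|_{H^6}^2\lesssim\langle DX,X\rangle_{H^7}+\|\nabla\omega(X)\|^2.\tag{5.3}$$
If $X$ has no $B$ component, then $|p(X)|\le|X|$. We also have $p(KX)=-\sum_{\lambda_l\ne0}\lambda_l^{-1}p(\mathcal V\pi_lX)$. Therefore
$$p(\mathcal AX)=0,\qquad|p(KX)|+|p(DX)|\lesssim|\xi|^2|X|.\tag{5.4}$$

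### The equation

Put $\tilde U=U+\varepsilon KU-\varepsilon J$. Then
$$\||\nabla|^{-1}(\tilde U-U)\|_{H^{14}}+\|p(\tilde U-U)\|\lesssim\varepsilon b.\tag{5.5}$$

**Lemma 6.** *We have*
$$(\partial_t+\mathcal A+\varepsilon D)\tilde U+\mathcal N(\tilde U)=r_L+r,\tag{5.6}$$
*where*
$$\||\nabla|^{-1}r_L\|_{H^8}+\||\nabla|^{-2}p(r_L)\|_{H^4}\lesssim\varepsilon\gamma,\tag{5.7}$$
$$\|(r,p(r))\|_{L^1H^3}\lesssim\delta\eta,\qquad\|r\|_{L^1H^7}\lesssim\delta\varepsilon^{1/2}.\tag{5.8}$$

*Proof.* Substituting (2.9) and (5.1), and using $[\mathcal A,K]=\mathcal V-D$, gives (5.6) with
$$r_L=\varepsilon\big(J'-\mathcal AJ+K\mathcal F_1+D(\tilde U-U)\big),$$
$$r=r_0+\mathcal F_2+\varepsilon K(\mathcal F_2-\mathcal N(U))+\mathcal N(\tilde U)-\mathcal N(U).$$
Estimate (5.7) follows from (5.4) and (5.5).

For $j=3,7$ we have
$$\|(r,p(r))\|_{H^j}\lesssim\big(\|U\|_{H^{j+1}_{ul}}+\gamma\big)\big(\|g\|_{H^{j+1}_\sigma}+\varepsilon b\big).$$
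For $r_0$ this is (2.12). For $\mathcal F_2$ and $\mathcal N(\tilde U)-\mathcal N(U)$ it follows from (2.2) and (5.5). These three terms have no $B$ component. For the $K$ term, use (5.4) with $\|\nabla^2\mathcal F_2\|_{H^j}\lesssim b\gamma$ and $\|\nabla^2\mathcal N(U)\|_{H^j}\lesssim ab$.

For $j=3$, the bounds (B2), (3.9) and (4.1), with $\varphi=(1+t)^{-1-\beta}$, show that the time integral is $\lesssim\delta(\varepsilon+\eta\varepsilon^{-1/2}\varepsilon^{1/2})\lesssim\delta\eta$.

For $j=7$, interpolation gives $\|U\|^2_{W^{8,\infty}}\lesssim\|U\|_\infty\|U\|_{W^{16,\infty}}\lesssim ab$. So the first factor is bounded in $L^2_t$. The second is at most $\gamma$. ∎

## 6. Entropy and vorticity

We use the following consequence of (3.1) and Gronwall's inequality. Let $\mathfrak a,z,z_1,\zeta$ be as in (3.1), and let $\mathcal L\approx z^2$ satisfy
$$\dot{\mathcal L}+c\varepsilon\zeta^2\lesssim\Phi z^2+\mathfrak azz_1+e_1z+\varepsilon e_2^2.\tag{6.1}$$
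Then
$$\|z\|_{L^\infty}+\varepsilon^{1/2}\|\zeta\|_{L^2}+\eta^{1/2}\|z_1\|_{L^2}\lesssim z(0)+\|e_1\|_{L^1}+\varepsilon^{1/2}\|e_2\|_{L^2}.\tag{6.2}$$

A tilde marks quantities computed from $\tilde U$. Put
$$z=\|\tilde s\|_{H^3}+\|\tilde\omega\|_{H^2},\quad z_1=\|\nabla\tilde s\|_{H^2}+\|\nabla\tilde\omega\|_{H^1},\quad\zeta=\|\nabla\tilde s\|_{H^3}+\|\nabla^2\tilde\omega\|_{H^1}.$$
In Case II, add $\|\tilde p\|$ to $z$ and add $\|\nabla\tilde\omega\|$ to $\zeta$.

**Proposition 7.** *We have $\|z\|_{L^\infty}+\varepsilon^{1/2}\|\zeta\|_{L^2}+\eta^{1/2}\|z_1\|_{L^2}\lesssim\delta\eta$.*

*Proof.* Up to a gradient, the $u$ component of $\mathcal N(U)$ is $u\times\omega-(\Theta-1)\nabla s$. So (5.6) and (5.2) give
$$(\partial_t+\varepsilon d_3)\tilde s+\tilde u\cdot\nabla\tilde s=s(r_L+r),$$
$$(\partial_t+\varepsilon d_4)\tilde\omega=\nabla\times\big(\tilde u\times\tilde\omega-(\tilde\Theta-1)\nabla\tilde s\big)+\omega(r_L+r).$$
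Let $\mathfrak a=a+\gamma$, so that $\|\tilde U\|_{H^3_{ul}}\lesssim\mathfrak a$.

Estimate $\tilde s$ in $H^3$ and $\tilde\omega$ in $H^2$. At order zero the transport terms are $\lesssim\mathfrak a(\|\tilde s\|\|\nabla\tilde s\|+\|\tilde\omega\|\|\nabla\tilde\omega\|)$. At higher orders, integrate the leading transport term by parts and apply (2.2) with $\nabla\tilde u\in H^2_{ul}$. Also $\|\nabla\tilde\Theta\times\nabla\tilde s\|_{H^2}\lesssim\mathfrak az_1$. Thus all nonlinear terms are $\lesssim\mathfrak azz_1$.

By (5.7), the terms with $r_L$ are $\lesssim\varepsilon\gamma\zeta$. In Case I this proves (6.1) with $e_1=\|r\|_{H^3}$ and $e_2=\gamma$.

In Case II we add the $L^2$ estimate for
$$(\partial_t+\varepsilon d_4)\tilde p=\mathbb P\big(\tilde u\times\tilde\omega-(\tilde\Theta-1)\nabla\tilde s\big)+p(r_L+r),$$
where $\mathbb P$ is the Leray projection. It supplies the missing low-frequency dissipation $\varepsilon\|\nabla\tilde\omega\|^2$. All terms are bounded as before except
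$$\langle\tilde u\times\tilde\omega,\tilde p\rangle=\langle\tilde u,\nabla\cdot\Xi\rangle,\qquad\Xi=\tilde p\otimes\tilde p-\tfrac12|\tilde p|^2I.$$
Interpolation gives $\|\nabla^2\Xi\|_{L^1\cap L^2}\lesssim zz_1$. By Ampère's law,
$$\tilde u=\partial_tE-\mathsf c^2\nabla\times B-nu+(\tilde u-u).$$
Using (5.5), the last three terms contribute at most a constant times
$$\|B\|_\infty\|\nabla^2\Xi\|_{L^1}+a^2z^2+\varepsilon b\|\nabla^2\Xi\|\lesssim\mathfrak azz_1+\mathfrak a^2z^2.$$
The first term contributes $\frac d{dt}\langle E,\nabla\cdot\Xi\rangle+\langle\nabla E,\partial_t\Xi\rangle$. Since $|\langle E,\nabla\cdot\Xi\rangle|\lesssim\delta z^2$, we can include the total derivative in $\mathcal L$. The equation for $\tilde p$ gives
$$|\langle\nabla E,\partial_t\Xi\rangle|\lesssim az\|\partial_t\tilde p\|\lesssim az\big(\varepsilon z_1+\mathfrak az+\varepsilon\gamma+\|p(r)\|\big).$$
Thus (6.1) holds with $\Phi=\mathfrak a^2$, $e_1=\|(r,p(r))\|_{H^3}+\varepsilon a\gamma$ and $e_2=\gamma$.

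In both cases $z(0)\lesssim\delta\eta$, by the hypotheses and (5.5). Now (6.2), (5.8) and (3.9) give the result. ∎

By (5.2) and (2.1), it follows that
$$\|\pi_{\rm s}\tilde U\|_{L^2H^3_{ul}}+\|\nabla\tilde\omega\|_{L^2L^2}\lesssim\delta\eta^{1/2},\qquad\|\pi_{\rm s}\tilde U\|_{L^2H^4_{ul}}\lesssim\delta\eta\varepsilon^{-1/2}.\tag{6.3}$$
In Case II we also use $\|\tilde\omega\|^2\le\|\tilde p\|\|\nabla\tilde\omega\|$ and $\|\omega-\tilde\omega\|_{H^1}\lesssim\varepsilon b$. They give
$$\|(\omega,\tilde\omega)\|_{L^4L^2}\lesssim\delta\varepsilon^{3/4},\qquad\|\nabla\omega\|_{L^2L^2}\lesssim\delta\varepsilon^{1/2}.\tag{6.4}$$

## 7. Comparison with the damped flow

Let $V=e^{-\varepsilon tD}\bar U$. For $j=1,2$ we have
$$|\partial_\xi^\alpha d_j|\lesssim|\xi|^{-|\alpha|}d_j,\qquad|\xi|^2\langle\xi\rangle^{-2}\lesssim d_j\lesssim|\xi|^2.\tag{7.1}$$
By Mikhlin's theorem, on the range of $\pi_{\rm f}$ the operators $e^{-\varepsilon tD}$ and $\langle\nabla\rangle^{-2}D$ are bounded in $L^\varrho$, $1<\varrho<\infty$, uniformly in $\varepsilon t$. For large finite $\varrho$, (H1) gives $\|\bar U\|_{W^{10,\varrho}}\lesssim\bar a$, where $\bar a=\delta(1+t)^{-1-\beta}$. Hence
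$$\|V\|_{W^{9,\infty}}\lesssim\bar a,\qquad\|V-\bar U\|_{W^{5,\infty}}\lesssim\varepsilon t\,\bar a\lesssim\delta\varepsilon.\tag{7.2}$$
Plancherel's theorem also gives $\|DV\|_{H^7}\lesssim\delta/\tau$.

The function $V$ solves
$$(\partial_t+\mathcal A+\varepsilon D)V+\mathcal N(V)=r_V:=\mathcal N(V)-\mathcal N(\bar U)+(1-e^{-\varepsilon tD})\mathcal N(\bar U).$$
We have $\|V-\bar U\|_{W^{8,4}}\lesssim\min(\varepsilon t,1)\|\bar U\|_{W^{10,4}}$, and $\mathcal N$ is at least quadratic. Therefore $\|r_V\|_{H^7}\lesssim\min(\varepsilon t,1)\|\bar U\|^2_{W^{10,4}}$, and
$$\|r_V\|_{L^1H^7}\lesssim\delta^2\eta^{1/2}.\tag{7.3}$$
Indeed, under (H2) we use $\int_0^\infty\min(\varepsilon t,1)(1+t)^{-3/2}dt\lesssim\varepsilon^{1/2}$. This is the only use of (H2). Under (H1) alone, $\|\bar U\|^2_{W^{10,4}}\lesssim\delta^2(1+t)^{-1}$. The integral over $[0,1/\eta]$ is then $\lesssim\delta^2\varepsilon/\eta$, which gives (7.3) when $\eta\ge\varepsilon^{2/3}$.

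Let $R=\tilde U-V$. In this section put
$$z=\|R\|_{H^7},\qquad z_1=\zeta=\|\nabla R\|_{H^6},\qquad\mathfrak a=a+\gamma+\bar a.$$
Then $\|(\tilde U,R)\|_{W^{1,\infty}}\lesssim\mathfrak a$ and $\omega(R)=\tilde\omega$. Subtracting the equations gives
$$(\partial_t+\mathcal A+\varepsilon D)R+\sum_jA_j(\tilde Y)\partial_jR+G+\mathcal N_R=r_L+r-r_V,\tag{7.4}$$
where $G=(0,u_R\times B_R,0,0,0)$. The term $\mathcal N_R$ consists of $n_Ru_R$ and of products of $R$ with $V$ or $\nabla V$.

Use Moser's inequalities and $n_R=-\nabla\cdot E_R$. Split $A_j(\tilde Y)$ into $A_j(Y_V)$ and a remainder, and put every factor of $V$ in $L^\infty$. For $|\alpha|\le7$ this gives
$$\|\mathcal N_R\|_{H^7}+\|\nabla G\|_{H^6}+\|A_j(\tilde Y)\partial_jR\|_{H^6}+\|[\partial^\alpha,A_j(\tilde Y)]\partial_jR\|\lesssim\bar az+\mathfrak az_1.\tag{7.5}$$

**Proposition 8.** *We have $\|R\|_{L^\infty H^7}\lesssim\delta\eta^{1/2}$ and $\|\nabla R\|_{L^2H^6}\lesssim\delta$.*

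*Proof.* Let $S=S(\tilde Y)$ and $\mathcal L=\sum_{|\alpha|\le7}\langle S\partial^\alpha R,\partial^\alpha R\rangle$. We bound the terms of $\dot{\mathcal L}$.

- At order zero, $\langle SG,R\rangle=0$. By (7.5), the other terms with $G$, the terms with $\mathcal N_R$ and the commutators are $\lesssim\bar az^2+\mathfrak azz_1$.
- Derivatives of the coefficients produce $\int(|\nabla\tilde Y|+|r|+|r_L-\varepsilon D\tilde U|)|\partial^\alpha R|^2$. We have $|\nabla\tilde Y|\le|\nabla V|+|\nabla R|$, $\|r_L-\varepsilon D\tilde U\|_{H^2}\lesssim\gamma$ and $\|R\|_\infty\lesssim z_1$. So this term is $\lesssim(\bar a+\|r\|_{H^3})z^2+\mathfrak azz_1$.
- By (5.3), $\varepsilon\langle DR,R\rangle_{H^7}\ge c\varepsilon z_1^2-\varepsilon\|\nabla\tilde\omega\|^2$. The correction from $S-I$ is $\lesssim\varepsilon\mathfrak a\|DR\|_{H^7}z\lesssim\varepsilon\mathfrak a(b+\delta/\tau)z$.
- By (5.7), the terms with $r_L$ are $\lesssim\varepsilon\gamma z_1$. At order zero we use $|\langle(S-I)r_L,R\rangle|\lesssim\|\tilde Y\|\|r_L\|\|R\|_\infty$.

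Thus (6.1) holds with
$$e_1=\|r-r_V\|_{H^7}+\varepsilon\mathfrak a(b+\delta/\tau),\qquad e_2=\gamma+\|\nabla\tilde\omega\|.$$
By (1.4), (3.9), (5.5), (5.8), (6.3) and (7.3), the right side of (6.2) is $\lesssim\delta\eta^{1/2}$. ∎

**Lemma 9.** *Let $(\partial_t+\mathcal A+\varepsilon D)X=H$ in the range of $\pi_{\rm f}$. For $\vartheta\in\{0,\frac12,1\}$,*
$$\|X\|_{L^2W^{4,\infty}}\lesssim\|X(0)\|_{H^6}+\varepsilon^{-\vartheta/2}\big\|(\langle\nabla\rangle/|\nabla|)^\vartheta H\big\|_{L^{2/(2-\vartheta)}H^6}.$$

*Proof.* The eigenprojections are bounded on $L^2$. So it suffices to treat the scalar propagators $e^{t(\pm i\Lambda_j-\varepsilon d_j)}$, $j=1,2$. Let $P_\lambda$ be the Littlewood–Paley projection to $|\xi|\approx\lambda\in2^{\mathbb Z}$. The standard Klein–Gordon dispersive estimate is
$$\|e^{it\Lambda_j}P_\lambda\|_{L^1\to L^\infty}\lesssim\min(\lambda^3,\langle\lambda\rangle^{5/2}|t|^{-3/2}).$$
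Its integral in $t$ is $\lesssim\lambda\langle\lambda\rangle^2$. By $TT^*$ and Young's inequality,
$$\|e^{it\Lambda_j}P_\lambda h\|_{L^2L^\infty}\lesssim\lambda^{1/2}\langle\lambda\rangle\|P_\lambda h\|.$$

By (7.1), at frequency $\lambda$ the multiplier $e^{-\varepsilon td_j}$ has a kernel with $L^1$ norm $\lesssim e^{-k_\lambda t}$, where $k_\lambda=c\varepsilon\lambda^2\langle\lambda\rangle^{-2}$. Hölder's inequality in $t'$ bounds the $L^\infty_x$ norm of the Duhamel term by
$$Ck_\lambda^{-\vartheta/2}\,\big\|e^{\pm i(t-t')\Lambda_j}P_\lambda H(t')\big\|_{L^{2/(2-\vartheta)}_{t'}L^\infty_x}.$$
Since $2/(2-\vartheta)\le2$, Minkowski's inequality bounds the $L^2_t$ norm of this by
$$Ck_\lambda^{-\vartheta/2}\lambda^{1/2}\langle\lambda\rangle\|P_\lambda H\|_{L^{2/(2-\vartheta)}L^2}.$$
Multiply by $\langle\lambda\rangle^4$ and sum, using $\sum_\lambda\lambda^{1/2}\langle\lambda\rangle^{-1}<\infty$. ∎

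**Proposition 10.** *We have $\|\pi_{\rm f}R\|_{L^2W^{4,\infty}}\lesssim\delta\eta^{1/2}$.*

*Proof.* Apply $\pi_{\rm f}$ to (7.4) and use Lemma 9 on each group of sources.

Proposition 8 gives $\|\bar az+\mathfrak az_1\|_{L^1}\lesssim\delta\eta^{1/2}$. By (7.5), (5.8) and (7.3), all sources other than $r_L$ and $G$ are handled with $\vartheta=0$.

For $r_L$ take $\vartheta=1$. By (5.7), its contribution is $\lesssim\varepsilon^{1/2}\|\gamma\|_{L^2}\lesssim\delta\varepsilon$.

In Case I, $\|G\|_{L^1H^6}\lesssim\|\mathfrak az\|_{L^1}\lesssim\delta\eta^{1/2}$.

In Case II, let $G_0=P_{\le1}(0,u_R\times\tilde\omega,0,0,0)$. Since $B_R=\tilde\omega+\nabla\times u_R$, (7.5) gives $\|G-G_0\|_{H^6}\lesssim\bar az+\mathfrak az_1$. For $G_0$ take $\vartheta=\frac12$ and use $L^{3/2}\subset\dot H^{-1/2}$. By (6.4) and Proposition 8, its contribution is at most
$$C\varepsilon^{-1/4}\|u_R\|_{L^2L^6}\|\tilde\omega\|_{L^4L^2}\lesssim\varepsilon^{-1/4}\cdot\delta\cdot\delta\varepsilon^{3/4}=\delta^2\varepsilon^{1/2}.\qquad∎$$

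## 8. Proof of the main results

### Local theory

We use the usual iteration. Put
$$\mathcal X_k^2=\sum_{j\le k}\|w_j\nabla^jf\|^2+\|(E,B)\|^2_{H^k},\qquad\mathcal Y_k^2=\varepsilon^{-1}\sum_{j\le k}\|\nabla^jf\|^2_{\sigma,w_j}.$$
The weighted energy class is defined by $\mathcal X_N\in L^\infty_{loc}$ and $\mathcal Y_N\in L^2_{loc}$.

Given an iterate $(f,E,B)$, define $\mathcal Z$ and $q$ from its fields. Let $(E',B')$ solve Maxwell's evolution equations with the current of $f$. Let $f'$ solve the linear equation
$$\partial_tf'+v\cdot\nabla f'+\mathcal Zf'+E\cdot v\sqrt\mu=\varepsilon^{-1}[\Gamma(\sqrt\mu+f,f')+\Gamma(f,\sqrt\mu)].$$
If $\mathcal X_{N-1}$ is below a constant independent of $\varepsilon$, the estimates of Step 5 give
$$\frac d{dt}\mathcal X_k'^2+c\mathcal Y_k'^2\lesssim\varepsilon^{-1}(\mathcal X_k^2+\mathcal X_k'^2)+\mathbf 1_{k=N}\,\mathcal X_N^2\mathcal Y_{N-1}'^2,\qquad k=N-1,N.$$
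Suppose $\mathcal X_{N-1}(0)$ is small and $\mathcal X_N(0)$ is finite. Then the iterates are bounded on $[0,c\varepsilon]$, and $\int\mathcal Y_{N-1}^2$ is small. Their differences obey the corresponding inequality at order zero with a smaller weight. This gives convergence and uniqueness.

The constraints propagate. Positivity follows by testing the equation for $h=F/\sqrt\mu$ with $w_N^2\min(h,0)$.

### Closing the bootstrap

Assumptions (B1)–(B3) hold for small $T$. Proposition 4 improves (B1), and (6.4) improves (B3). Since $\pi_{\rm s}V=0$,
$$U=V+\pi_{\rm f}R+\pi_{\rm s}\tilde U+(U-\tilde U).$$
Apply (7.2), Proposition 10, (6.3) and (5.5) to these four terms. As $\eta^{1/2}\le\eta\varepsilon^{-1/2}$, they give
$$[a]_{\eta^{1/2}}+[a^+]_{\eta\varepsilon^{-1/2}}\lesssim\delta.$$
This improves (B2) when $C_1$ is large.

By (3.2), $\mathcal X_{N-1}\lesssim\delta$ and $\mathcal X_N\lesssim\delta\tau/\varepsilon$. Continuity in $T$ and the local theory extend the solution, with all our bounds, to $[0,T_*)$.

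Estimate (1.5) follows from (3.2). Estimate (1.6) follows from Proposition 8, (5.5) and (7.2). Estimate (1.8) is in Lemma 5.

For (1.7), we may assume $t\le1/\eta$. Otherwise we are in Case II with $\varepsilon t\ge1$, and (1.5) suffices. Put $X=U-\bar U$ and $\mathcal L=\sum_{|\alpha|\le3}\langle S(Y)\partial^\alpha X,\partial^\alpha X\rangle$. By (2.9) and (2.2),
$$\dot{\mathcal L}\lesssim(a+\bar a+\|\mathcal F\|_{H^3})\mathcal L+\|\mathcal F\|_{H^3}\mathcal L^{1/2}.$$
Here $\int_0^ta\lesssim1$. By (4.1) with the constant $\varphi=(1+t)^{-1}$, we have $\int_0^t\|\mathcal F\|_{H^3}\lesssim\delta\varepsilon(1+t)$. Gronwall's inequality gives (1.7). This proves Theorem 1. ∎

### Proof of Corollary 2

Apply Case I with $\eta=C'\varepsilon$ and $C'$ large, and put $c_0=1/(2C')$. The upper bound follows from (1.7) and (1.8).

By (H1), $\mathcal N(\bar U)\in L^1(0,\infty;L^2)$. So $e^{t\mathcal A}\bar U(t)$ has a limit $\bar U_+$ in $L^2$. The inequality $|\frac d{dt}\|\bar U\|^2|\lesssim\bar a\|\bar U\|^2$ shows that $\bar U_+\ne0$. Since $D$ commutes with $\mathcal A$, (1.6) gives
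$$\lim_{\varepsilon\to0}\|(U-\bar U)(t_0/\varepsilon)\|=\|(1-e^{-t_0D})\bar U_+\|.$$
This is positive because $d_1,d_2>0$ for $\xi\ne0$. ∎

## 9. Flows satisfying (H1) and (H2)

The proofs above do not depend on this section.

**The Ionescu–Pausader flows.** Theorem 1.3 of [9] concerns data with $n=-\nabla\cdot E$ and $\omega=0$, of small size $\delta$ in $H^{10^4+1}$ and in a localization norm $Z$. It gives a global solution with
$$\|\bar U\|_{H^{10^4}}+(1+t)^{1.01}\|\bar U\|_{W^{3,\infty}}\lesssim\delta.$$
Interpolation yields (H1) with $\beta=1/250$.

The proof in [9] also bounds the Klein–Gordon profiles in $Z$, uniformly in time. This norm controls $(2^{k/200}+2^{10k})2^{0.99j}$ times the $L^2$ norm of the piece at frequency $2^k$ and spatial scale $2^j$, for $j\ge\max(0,-k)$. By Hölder's inequality, $Z\subset L^{5/4}$. The dispersive estimate then gives $\|\bar U\|_{W^{-3,5}}\lesssim\delta(1+t)^{-9/10}$. Interpolating with $H^{10^4}$, with weights $5/6$ and $1/6$, gives (H2).

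The paper [9] is written for a quadratic pressure, chosen "only to minimize the number of terms in the nonlinearity". Both [1, Proposition 1.1] and [5, Proposition 3.1] use it for the pressure $\rho^{5/3}$, and the two paragraphs above do the same.

**A direct construction.** The following family for (1.2) does not rely on [9]. Choose $\xi_0>0$ so that $\Lambda_1,\Lambda_2\le3/2$ for $|\xi|\le2\xi_0$. Take a real $W_+$ in the range of $\pi_{\rm f}$ with $\widehat W_+\in C_c^\infty(\{0<|\xi|<\xi_0\})$. Put $W_1=\delta e^{-t\mathcal A}W_+$.

The quadratic part $\mathcal N_2(W_1)$ of $\mathcal N(W_1)$ lies in the range of $\pi_{\rm f}$. All phases $\pm\Lambda\pm\Lambda\pm\Lambda$ that occur have modulus at least $1/2$. Dividing by them, as in [17], gives a bilinear expression $W_2$ with
$$(\partial_t+\mathcal A)W_2=-\mathcal N_2(W_1),\qquad\|W_2\|_{H^k}\lesssim_k\delta^2(1+t)^{-3/2}.$$
So $W_1+W_2$ solves Euler–Maxwell with an error $O(\delta^3(1+t)^{-3})$ in every $H^k$.

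Solve the system backwards from times $t_n\to\infty$ with data $(W_1+W_2)(t_n)$. The difference $X$ from $W_1+W_2$ obeys, in a norm equivalent to that of $H^{21}$,
$$\Big|\frac d{dt}\|X\|\Big|\lesssim\big(\delta(1+t)^{-3/2}+\|X\|\big)\|X\|+\delta^3(1+t)^{-3}.$$
For small $\delta$ this gives $\|X\|_{H^{21}}\lesssim\delta^3(1+t)^{-2}$, uniformly in $n$. A subsequence converges to a global solution with $\bar s=0$, $\bar\omega=0$ and $\|\bar U-W_1\|_{H^{21}}\lesssim\delta^2(1+t)^{-3/2}$. By the linear decay of $W_1$, it satisfies (H1) and (H2) with $\beta=1/4$ and $C\delta$ in place of $\delta$.
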